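\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sph}{\mathcal{S}^{d-1}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rt}{\mathsf{R}}
\newcommand{\Cp}{\mathsf{C}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\ex}{\mathsf{e}}
\newcommand{\Net}{\mathcal{T}}
\newcommand{\Loss}{\mathcal{L}_{\mathrm{avg}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\arsinh}{arsinh}

\title{The Exact Sample Complexity Exponent of Learning\\
Gaussian Mixture Models Above Channel Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider estimating the $k$ centers of a balanced Gaussian mixture in $\RR^d$ with covariance $\sigma^2 I$, when the centers are drawn uniformly from the sphere of radius $\sqrt d$. Romanov, Bendory and Ordentlich proved that order $\sigma^2k$ samples suffice if the rate $(\log k)/d$ is below the capacity of the additive white Gaussian noise channel. Above capacity they proved that an extra factor, of order at most $\sqrt{\log k}$, is necessary. We show that the extra factor is a positive power of $k$, and we find the power exactly, for all rates above capacity and every nontrivial precision. When $k$ is exponential in $d$, the answer combines a soft covering exponent with a second exponent, which is the price of resolving $k$ spherical harmonics. When $\log k=o(d)$ and $d/\sigma^2\sim 2\beta\log k$, the sample complexity is $\sigma^2k^{1+\ex(\beta)+o(1)}$, where $\ex(\beta)=(1-\beta)^2/(4\beta)$ for $1/3\le\beta\le1$ and $\ex(\beta)=1-2\beta$ for $\beta\le1/3$. We also confirm their conjecture that below capacity the leading constant in the sample complexity is~$1$.
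\end{abstract}

\section{Introduction}

A sample from a balanced, spherical Gaussian mixture model (GMM) is obtained by choosing one of $k$ centers in $\RR^d$ at random and adding white Gaussian noise of variance $\sigma^2$. If the index of the chosen center, its \emph{label}, is revealed, averaging estimates the centers from order $\sigma^2k$ samples. The question is how many more samples are needed when the labels are hidden.

For random centers on a sphere, Romanov, Bendory and Ordentlich \cite{RBO} located the point at which hiding the labels starts to matter. View the centers as a code of rate $(\log k)/d$ for the additive white Gaussian noise (AWGN) channel. Below capacity, order $\sigma^2k$ samples still suffice. Above capacity they do not, but the lower bound of \cite{RBO} exceeds $\sigma^2k$ by no more than a factor $\sqrt{\log k/\log\log k}$, and it comes with no upper bound. This leaves open the question we answer here: \emph{how many samples are needed once the rate exceeds the capacity?}

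We prove matching upper and lower bounds on the exponential scale. Two obstacles determine the result. The first is \emph{soft covering}: above capacity the mixture is very close to its average over the prior, so a single sample says very little about the centers. The second appears when the noise is large. Most of the information in a sample then concerns low-order moments of the centers, and there are far fewer than $k$ of those. Repeated samples keep measuring the same few quantities, and the sample complexity is set by the much weaker high-order moments.

\subsection{Formal Problem Formulation}

We use the model of \cite{RBO}, written in terms of unit vectors. Let $\omega$ be the uniform probability measure on $\Sph$ and let $X=(x_1,\dots,x_k)\sim\omega^{\otimes k}$. Given $X$, the samples $Y^n=(Y_1,\dots,Y_n)$ are independent copies of
\[
Y=\sqrt d\,x_\iota+\sigma Z,\qquad \iota\sim\mathrm{Unif}([k]),\quad Z\sim\mathcal N(0,I),
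\]
with $\iota,Z$ independent. An estimator returns a list $\hat X=(\hat x_1,\dots,\hat x_k)$ in $\RR^d$. The loss and the sample complexity are
\[
\Loss(X,\hat X)=\frac1k\sum_{i=1}^k\min_{j}\|x_i-\hat x_j\|^2,\qquad
n^*_\eps=\min\Big\{n:\ \inf_{\hat X}\EE\Loss(X,\hat X(Y^n))\le\eps\Big\}.
\]
No restriction is placed on running time. Logarithms are natural.

Let $\Cp(\sigma^2)=\frac12\log(1+1/\sigma^2)$ be the AWGN capacity. We let $d,k\to\infty$ with
\[
\frac{\log k}{d}=(1+o(1))\,\Cp(\beta\sigma^2),\qquad \Rt=\lim_{d\to\infty}\frac{\log k}d,
\]
for a fixed $\beta>0$. Thus $\beta<1$ means that the rate is above capacity. There are two regimes.
\begin{itemize}
\item \textbf{Positive rate ($\Rt>0$).} Here $\sigma$ is fixed.
\item \textbf{Zero rate ($\Rt=0$).} Here $\sigma\to\infty$ and $d/\sigma^2=(2\beta+o(1))\log k$. The number $k$ may tend to infinity arbitrarily slowly.
\end{itemize}
The precision $\eps$ is fixed in $(0,e^{-2\Rt})$. For $\eps>e^{-2\Rt}$ no samples are needed, since a suitably scaled random list already has loss $e^{-2\Rt}+o(1)$.

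\subsection{Main Results}

The exponent at positive rate is built from a few elementary functions. Put
\[
\Lambda(\rho)=-\tfrac12\log(1-\rho^2),\qquad
\psi(\kappa)=\max_{|\rho|<1}\{\kappa\rho-\Lambda(\rho)\}
=\frac{\sqrt{1+4\kappa^2}-1}{2}-\frac12\log\frac{1+\sqrt{1+4\kappa^2}}2 .
\]
Let $h(\alpha)=(1+\alpha)\log(1+\alpha)-\alpha\log\alpha$, and let $\alpha_\Rt>0$ solve $h(\alpha_\Rt)=\Rt$. For $\kappa>0$ define
\begin{align*}
J(\kappa)&=\frac{\sigma^2\kappa^2+\sigma^{-2}-1}{2}-\log(\sigma\kappa)-\psi(\kappa),\\
A(\kappa)&=\max_{0\le s\le1}\varphi_\kappa(s),
&\varphi_\kappa(s)&=s\Rt-\psi((1+s)\kappa)+(1+s)\psi(\kappa),\\
B(\kappa)&=\Rt-\max_{\alpha\ge\alpha_\Rt}G(\alpha,\kappa),
&G(\alpha,\kappa)&=h(\alpha)-2\int_0^\alpha\arsinh\frac{1+2y}{2\kappa}\,dy .
\end{align*}
The parameter $\kappa$ indexes the shell $\|Y\|\approx\kappa\sigma^2\sqrt d$, which has probability about $e^{-dJ(\kappa)}$. Within this shell, $A$ and $B$ are the exponents of the two obstacles described above.

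\begin{theorem}[Positive rate]\label{thm:pos}
Let $\Rt>0$ and $0<\eps<e^{-2\Rt}$. Then
\[
\lim_{d\to\infty}\frac1d\log\frac{n^*_\eps}{\sigma^2k}
=\Ex(\Rt,\sigma):=\min_{\kappa>0}\Big\{J(\kappa)+\max\{A(\kappa),B(\kappa)\}\Big\}.
\]
Moreover, $\Ex(\Rt,\sigma)>0$ if and only if $\beta<1$.
\end{theorem}

Equivalently, $n^*_\eps=k^{1+\Ex/\Rt+o(1)}$. The term $B$ cannot be dropped. Without it the minimum would be at most $\Rt$, because $A\le\Rt$ and $\min J=0$. In contrast, $\Ex(\Rt,\sigma)\to\infty$ as $\sigma\to\infty$ with $\Rt$ fixed. Indeed, $B$ does not depend on $\sigma$ and tends to infinity as $\kappa\to0$, while $J\to\infty$ uniformly over $\kappa$ bounded away from $0$.

At zero rate the exponent has a closed form.

\begin{theorem}[Zero rate]\label{thm:zero}
Let $\Rt=0$, $0<\beta\le1$ and $0<\eps<1$. Then
\[
\lim_{d\to\infty}\frac{1}{\log k}\log\frac{n^*_\eps}{\sigma^2k}=\ex(\beta):=
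\begin{cases}
\dfrac{(1-\beta)^2}{4\beta},& 1/3\le\beta\le1,\\[2mm]
1-2\beta,&0<\beta<1/3 .
\end{cases}
\]
\end{theorem}

For comparison, when $\beta<1$ and $\eps$ is small, \cite[Theorem 2]{RBO} bounds $n^*_\eps/(\sigma^2k)$ from below by a constant times $\sqrt{\log k/\log\log k}$ at positive rate, and by a constant times the smaller of this and $\sqrt{d/\log k}$ at zero rate. Our estimators locate \emph{every} center with high probability. Theorems~\ref{thm:pos} and~\ref{thm:zero} therefore remain true if the average over $i$ in $\Loss$ is replaced by a maximum.

Below capacity, \cite[Theorem 1]{RBO} shows that $n^*_\eps/(\sigma^2k/\eps)$ lies asymptotically in $[e^{-2\Rt},1]$, as $d\to\infty$ and then $\eps\to0$. It is conjectured in \cite[Appendix B.1]{RBO} that $1$ is the correct value. Our last result supplies the missing lower bound.

\begin{theorem}[The constant below capacity]\label{thm:const}
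Let $\Rt>0$. There is $m_0=m_0(\Rt,\sigma)$ such that for every $\eps>0$,
\[
\liminf_{d\to\infty}\frac{n^*_\eps}{k}\ge\frac{\sigma^2}{\eps}-\sigma^2-m_0 .
\]
Consequently, by the upper bound of \cite{RBO}, if $\beta>1$ then both the lower and the upper limit in $d$ of $n^*_\eps/(\sigma^2k/\eps)$ tend to $1$ as $\eps\to0$.
\end{theorem}

We do not determine the factors $k^{o(1)}$ in Theorems~\ref{thm:pos} and~\ref{thm:zero}, and our estimators do not run in polynomial time.

\subsection{Prior Art}

The closest work is \cite{RBO}. We take from it the model, a rate-distortion bound (Lemma~\ref{lem:rd}), and the plan of testing every point of a net. Our threshold tests are variants of its local tests, with the threshold moved into the large deviation range.

Most other work is phrased through the minimum distance $\Delta$ between centers. Regev and Vijayaraghavan \cite{RV} identified $\sigma\sqrt{\log k}$ as the order of $\Delta$ required for polynomial sample complexity, and Kwon and Caramanis \cite{KC} obtained nearly linear sample complexity when $\Delta$ is a large multiple of it. Qiao et al.\ \cite{Qiao} allow smaller separations in low dimension, by testing candidate centers with Fourier statistics. For clustering, information-theoretic thresholds are known up to constant factors in the separation \cite{Banks,EGV}. The present paper lies entirely within the window $\Delta\asymp\sigma\sqrt{\log k}$, where those constants decide the power of $k$. To our knowledge this power was not known at any rate above capacity. Carpentier and Verzelen \cite{CV} recently determined the sample complexity of clustering by \emph{low-degree polynomials}, for random centers and $k$ polynomial in $d$. Their answer also involves a critical moment order, which is a computational analogue of our degree $\alpha_\Rt d$.

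Several of our tools are borrowed. The inequality behind $A$ is Hayashi's resolvability bound \cite{Hayashi}; exact resolvability exponents for memoryless channels appear in \cite{PTM}. Moment matching is the usual route to lower bounds for mixtures \cite{MV,RV}, and our argument for $B$ is a Bayesian version of it. Gegenbauer polynomials of degree proportional to $d$, their largest zeros and the function $h$ are familiar from the Kabatiansky--Levenshtein bound \cite{KL}. Finally, $\ex(\beta)$ is a reparametrization of the sparse mixture detection boundary of Ingster \cite{Ingster} and Donoho and Jin \cite{DJ}. Theorem~\ref{thm:zero} thus says that, up to $k^{o(1)}$, learning all the centers costs $d$ times as many samples as detecting one component of weight $1/k$ in a known direction.

\paragraph{Paper outline.}
Section~\ref{sec:bg} splits the model into shells and recalls facts about spherical harmonics. Section~\ref{sec:lb} proves the lower bounds and Section~\ref{sec:ub} the upper bounds. The proofs of the technical lemmas are in the appendices.

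\section{Background on Shells and Spherical Harmonics}\label{sec:bg}

For a function $f$ on $[-1,1]$, we write $\int f\,d\omega$ for $\int f(\ip xu)\,d\omega(u)$, which does not depend on $x\in\Sph$. Similarly, $\omega(\rho\ge b)$ is the measure of the cap $\{u:\ip xu\ge b\}$. Set
\[
\kappa(Y)=\frac{\|Y\|}{\sigma^2\sqrt d},\qquad U=\frac Y{\|Y\|},\qquad
M_d(\kappa)=\int e^{d\kappa\rho}\,d\omega,\qquad L_\kappa(\rho)=\frac{e^{d\kappa\rho}}{M_d(\kappa)} .
\]
By rotation invariance, $\kappa(Y)$ is independent of $(X,\iota)$. Writing the Gaussian density in polar coordinates shows that, given $X$ and $\kappa(Y)=\kappa$, the direction $U$ has $\omega$-density
\[
p_X(u)=\frac1k\sum_{i=1}^kL_\kappa(\ip{x_i}u).
\]
Since $M_d\ge1$, we have $L_\kappa\le e^{d\kappa}$. Also
\begin{equation}\label{eq:renyi}
\int L_\kappa^{1+s}\,d\omega=\frac{M_d((1+s)\kappa)}{M_d(\kappa)^{1+s}} .
\end{equation}

The following facts are standard \cite{AH}. The spherical harmonics of degree $\ell$ have an orthonormal basis $\phi_{\ell1},\dots,\phi_{\ell N_\ell}$ in $L^2(\omega)$, where $N_\ell=\frac{2\ell+d-2}{\ell+d-2}\binom{\ell+d-2}{\ell}$. Let $P_\ell$ be the Gegenbauer polynomial normalized by $P_\ell(1)=1$. It has the parity of $\ell$, it satisfies $|P_\ell|\le1$ on $[-1,1]$, and
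\[
\sum_j\phi_{\ell j}(x)\phi_{\ell j}(u)=N_\ell P_\ell(\ip xu),\qquad \int P_\ell^2\,d\omega=\frac1{N_\ell}.
\]
With $\lambda_\ell(\kappa)=\int P_\ell L_\kappa\,d\omega$ we have $L_\kappa=\sum_\ell N_\ell\lambda_\ell(\kappa)P_\ell$, and the Funk--Hecke formula reads
\begin{equation}\label{eq:FH}
\int P_\ell(\ip xu)L_\kappa(\ip{x'}u)\,d\omega(u)=\lambda_\ell(\kappa)P_\ell(\ip x{x'}).
\end{equation}

The next lemma, proved in Appendix~\ref{app:bg}, identifies the functions in Theorem~\ref{thm:pos}.

\begin{lemma}\label{lem:asym}
Fix $\sigma$. The following hold uniformly for $\kappa$ in compact subsets of $(0,\infty)$.
\begin{enumerate}
\item[(a)] $M_d(\kappa)=e^{d\psi(\kappa)+o(d)}$. Also $\omega(\rho\ge b)=e^{-d\Lambda(b)+o(d)}$ for fixed $b\in[0,1)$.
\item[(b)] The density of $\kappa(Y)$ at $\kappa$ is $e^{-dJ(\kappa)+o(d)}$. For every $a>0$ there is a compact $\mathcal K\subset(0,\infty)$ with $\Pr(\kappa(Y)\notin\mathcal K)\le e^{-ad}$ for large $d$.
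\item[(c)] Uniformly for bounded $\ell/d$, we have $N_\ell=e^{dh(\ell/d)+o(d)}$, $\lambda_\ell(\kappa)>0$ and $N_\ell\lambda_\ell(\kappa)^2=e^{dG(\ell/d,\kappa)+o(d)}$. For fixed $\alpha>0$,
\[
\sum_{\ell>\alpha d}N_\ell\lambda_\ell(\kappa)^2\le\exp\Big(d\max_{\alpha'\ge\alpha}G(\alpha',\kappa)+o(d)\Big).
\]
\item[(d)] Let $\ell/d\to\alpha\in(0,\infty)$. For every $z<1$ close enough to $1$ there is $c>0$ such that, for large $d$, $P_\ell>0$ on $[z,1]$ and $|P_\ell|\le e^{-cd}$ on $[-z,z]$.
\end{enumerate}
\end{lemma}

At positive rate, part (a) has two consequences that we use repeatedly. First, by \eqref{eq:renyi},
\begin{equation}\label{eq:phi}
k^{-s}\int L_\kappa^{1+s}\,d\omega=e^{-d\varphi_\kappa(s)+o(d)},
\end{equation}
locally uniformly in $\kappa>0$ and $s\ge0$. Second, fix $z_0\in(0,1)$ with $\Lambda(z_0)>2\Rt$. A union bound over pairs gives
\begin{equation}\label{eq:sep}
\Pr\Big(\max_{i\ne j}|\ip{x_i}{x_j}|\le z_0\Big)\to1 .
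\end{equation}

\section{Proof of Lower Bounds}\label{sec:lb}

Accurate estimation requires order $dk$ nats of information about the centers.

\begin{lemma}[{\cite[Lemma 5]{RBO}}]\label{lem:rd}
If $\EE\Loss(X,\hat X)\le\eps$ then, for a universal constant $c_0$,
\[
I(X;\hat X)\ge\tfrac{dk}2\log(1/\eps)-dk\log\big(1+c_0(\eps d)^{-1/2}\big)-k\log k .
\]
\end{lemma}

By data processing, for each $\eps<e^{-2\Rt}$ there is thus $c>0$ such that, for large $d$,
\begin{equation}\label{eq:need}
I(X;Y^{n})\ge c\,dk\qquad\text{at }n=n^*_\eps .
\end{equation}

\subsection{Positive Rate}

The bound $I(X;Y^n)\le nI(X;Y)$ counts the low-order moments of the centers once per sample. To count them only once, we reveal them in advance. Fix $0<\alpha<\alpha_\Rt$ and let $m=\lfloor\alpha d\rfloor$. By Lemma~\ref{lem:asym}(c), for large $d$,
\begin{equation}\label{eq:few}
\sum_{\ell\le m}N_\ell\le k/d^4 .
\end{equation}
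Let $c_{\ell j}=\frac1k\sum_i\phi_{\ell j}(x_i)$, and let $\Theta$ be the list of all $c_{\ell j}$ with $\ell\le m$, each rounded to the nearest multiple of $e^{-d^2}$. Since $|c_{\ell j}|\le\sqrt{N_\ell}\le\sqrt k$, each entry of $\Theta$ has entropy $O(d^2)$. Hence $H(\Theta)=o(k)$.

The samples are independent given $X$, and $\Theta$ is a function of $X$. Therefore
\begin{equation}\label{eq:chain}
I(X;Y^n)\le H(\Theta)+nI(X;Y\mid\Theta)=o(k)+n\,\EE\, I_{\kappa(Y)},
\end{equation}
where $I_\kappa=I(X;U\mid\Theta,\kappa(Y)=\kappa)$. The last step uses the independence of $\kappa(Y)$ and $X$. We have two bounds on $I_\kappa$, both proved in Appendix~\ref{app:lb}.

\begin{lemma}[Soft covering]\label{lem:soft}
For all $d,k,\sigma$ and $\kappa$,
\[
I(X;U\mid\kappa(Y)=\kappa)\le\int L_\kappa\log(1+L_\kappa/k)\,d\omega .
\]
In particular, $I_\kappa\le(1+d\kappa)\,k^{-s}\int L_\kappa^{1+s}\,d\omega$ for every $s\in[0,1]$.
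\end{lemma}

\begin{lemma}[High-order moments]\label{lem:mom}
Let $t_m(\kappa)=\frac1k\sum_{\ell>m}N_\ell\lambda_\ell(\kappa)^2$. For large $d$ and all $\kappa>0$,
\[
I_\kappa\le d^4(1+d\kappa)\,t_m(\kappa)+e^{-d^2}.
\]
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:pos}]
Fix $\delta>0$. Lemma~\ref{lem:soft} with $s=0$ gives $I_\kappa\le1+d\kappa$. By Cauchy--Schwarz and Lemma~\ref{lem:asym}(b), we can choose a compact $\mathcal K$ so that the event $\kappa(Y)\notin\mathcal K$ contributes at most $e^{-d\Ex}$ to $\EE I_{\kappa(Y)}$. By continuity of $G$, we can then choose $\alpha<\alpha_\Rt$ so that
\[
\Rt-\max_{\alpha'\ge\alpha}G(\alpha',\kappa)\ge B(\kappa)-\delta\qquad\text{for all }\kappa\in\mathcal K .
\]
Lemmas~\ref{lem:soft} and~\ref{lem:mom}, with \eqref{eq:phi} and Lemma~\ref{lem:asym}(c), give
\[
I_\kappa\le\exp\big(-d\max\{A(\kappa),B(\kappa)\}+\delta d+o(d)\big)
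\]
uniformly on $\mathcal K$. Integrating against the density of $\kappa(Y)$ yields $\EE I_{\kappa(Y)}\le e^{-d(\Ex-\delta)+o(d)}$. Now \eqref{eq:need} and \eqref{eq:chain} give $n^*_\eps\ge ke^{d(\Ex-\delta)-o(d)}$. Let $\delta\to0$.
\end{proof}

\subsection{Zero Rate}

Here soft covering alone is tight. The error terms must now be $k^{o(1)}$, and $k$ may be much smaller than $d$, so Lemma~\ref{lem:asym} is too coarse. Appendix~\ref{app:lb} proves the following substitute.

\begin{lemma}\label{lem:zeroMI}
If $\Rt=0$ then $I(X;Y)\le k^{-s+\beta s(1+s)+o(1)}$ for every fixed $s\in(0,1]$.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:zero}]
We have $\sup_{0<s\le1}\{s-\beta s(1+s)\}=\ex(\beta)$. Combining \eqref{eq:need} with $I(X;Y^n)\le nI(X;Y)$ gives $n^*_\eps\ge dk^{1+\ex(\beta)-o(1)}$. Finally, $d=\sigma^2k^{o(1)}$.
\end{proof}

\subsection{The Constant Below Capacity}

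The factor $e^{-2\Rt}$ in \cite{RBO} comes from the term $k\log k$ in Lemma~\ref{lem:rd}, which lets each center choose freely among the $k$ entries of the list. We show directly that most centers have at most $d$ entries to choose from.

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Let $\Delta=\sqrt{2(1-z_0)}$, with $z_0$ as in \eqref{eq:sep}, and choose an integer $m_0$ with $\sigma^2/(\sigma^2+m_0)\le\Delta^2/64$. Suppose $n\le tk$ for a constant $t$. Give the estimator all the labels, together with $m_0$ further labeled samples from each center, and condition on the labels. Center $i$ now has $n_i\ge m_0$ samples, and $\frac1k\sum_in_i\le t+m_0$. Let $\bar Y_i$ be their mean, and put
\[
u_i=\frac{\bar Y_i}{\|\bar Y_i\|},\qquad \kappa_i=\frac{n_i\|\bar Y_i\|}{\sigma^2\sqrt d},\qquad v_i=\frac{\sigma^2}{\sigma^2+n_i}\le\frac{\Delta^2}{64}.
\]
Given all the data, $x_i$ has $\omega$-density $L_{\kappa_i}(\ip{\cdot}{u_i})$.

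Let $\mathcal J_i=\{j:\|\hat x_j-u_i\|<\Delta/2\}$, which is a function of the data. The $u_i$ are independent and uniform, so by \eqref{eq:sep} the sets $\mathcal J_i$ are disjoint with probability $1-o(1)$. Hence
\begin{equation}\label{eq:lists}
\frac1k\sum_i\Pr(|\mathcal J_i|>d)\le\frac1d+o(1).
\end{equation}

Fix $\delta\in(0,1)$ and an integer $\bar n$, and consider an index with $n_i\le\bar n$. By the law of large numbers, $\ip{x_i}{u_i}\to\sqrt{1-v_i}$ and $\kappa_i\to\sqrt{1-v_i}/v_i$ in probability, uniformly over such indices. These limits satisfy $\kappa=\Lambda'(\rho)$, so $\kappa\rho-\psi(\kappa)=\Lambda(\rho)=\frac12\log(1/v_i)$. Also $2(1-\sqrt{1-v_i})\le\Delta^2/32$. Thus the event
\[
\mathcal G_i=\Big\{\|x_i-u_i\|\le\Delta/4,\quad L_{\kappa_i}(\ip{x_i}{u_i})\le v_i^{-d/2}e^{\delta d/4}\Big\}
\]
has probability $1-o(1)$. On $\mathcal G_i$, every $j$ with $\|x_i-\hat x_j\|^2\le v_i$ belongs to $\mathcal J_i$.

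A ball of squared radius $v<1$ centered at any $y\in\RR^d$ meets the sphere in a set of measure at most $\omega(\rho\ge\sqrt{1-v})=v^{d/2}e^{o(d)}$. Indeed, each point $x$ of that set satisfies $\ip xy\ge(1-v+\|y\|^2)/2\ge\sqrt{1-v}\,\|y\|$. Conditioning on the data and taking a union bound over $\mathcal J_i$,
\[
\Pr\Big(\mathcal G_i,\ |\mathcal J_i|\le d,\ \min_j\|x_i-\hat x_j\|^2\le(1-\delta)v_i\Big)
\le d\,e^{\delta d/4+o(d)}(1-\delta)^{d/2}\to0 .
\]
Indices with $n_i>\bar n$ have $v_i\le\sigma^2/\bar n$. Using \eqref{eq:lists} and then Jensen's inequality,
\[
\EE\Loss\ge(1-\delta)\Big(\frac1k\sum_iv_i-\frac{\sigma^2}{\bar n}\Big)-o(1)
\ge(1-\delta)\Big(\frac{\sigma^2}{\sigma^2+m_0+t}-\frac{\sigma^2}{\bar n}\Big)-o(1),
\]
uniformly over the labels and the estimator. If $t<\sigma^2/\eps-\sigma^2-m_0$, the right side eventually exceeds $\eps$ once $\delta$ is small and $\bar n$ is large.
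\end{proof}

\section{Proof of Upper Bounds}\label{sec:ub}

The estimator assigns a score to each point of a net and keeps the points with a high score. We first state what the scores must satisfy, and then construct them.

\subsection{Step I: Searching a Net}

Let $\Net\subset\Sph$ be an $\eta$-net with $|\Net|\le(3/\eta)^d$, where $\eta=d^{-2}$ at positive rate and $\eta=1/\log k$ at zero rate. Fix $r\in(0,1)$. Given functions $T_x:\RR^d\to\RR$ for $x\in\Net$, put
\[
F(x)=\sum_{i=1}^k\EE_{x_i}T_x,\qquad W(x)=\sum_{i=1}^k\EE_{x_i}T_x^2,
\]
where $\EE_{x'}$ is expectation under $\mathcal N(\sqrt d\,x',\sigma^2I)$. We call $(T_x)$ a \emph{test family of cost $V$} if, with probability $1-o(1)$ over $X$, every $x\in\Net$ satisfies:
\begin{enumerate}
\item[(i)] $\sup|T_x|\le V$ and $W(x)\le V$;
\item[(ii)] $F(x)\le1/4$ if $\min_i\|x-x_i\|>r$;
\item[(iii)] $F(x)\ge3/4$ if $\min_i\|x-x_i\|\le\eta$.
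\end{enumerate}

\begin{lemma}\label{lem:scan}
Given a test family of cost $V$, there is an estimator with values in $(\Sph)^k$ that uses $n=\lceil CkVd\log(3/\eta)\rceil$ samples and satisfies $\max_i\min_j\|x_i-\hat x_j\|\le2r$ with probability $1-o(1)$. Here $C$ is a universal constant.
\end{lemma}

\begin{proof}
Condition on an $X$ satisfying (i)--(iii). The variable $kT_x(Y)$ has mean $F(x)$, and both its absolute value and its variance are at most $kV$. By Bernstein's inequality, its empirical mean $\hat F(x)$ satisfies
\[
\Pr\big(|\hat F(x)-F(x)|\ge1/4\big)\le2e^{-cn/(kV)} .
\]
For large $C$, all the deviations are therefore below $1/4$ with probability $1-o(1)$.

Let $\mathcal A=\{x\in\Net:\hat F(x)\ge1/2\}$. Output $k$ unit vectors whose closed $r$-balls cover $\mathcal A$ if such vectors exist, and arbitrary unit vectors otherwise. On the event above, (ii) shows that the true centers form such a cover. By (iii), each center is within $\eta$ of $\mathcal A$, and hence within $\eta+r\le2r$ of the output.
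\end{proof}

We take $r=\sqrt\eps/3$. The loss never exceeds $4$, so its expectation is at most $4\eps/9+o(1)$. Hence, for large $d$,
\begin{equation}\label{eq:cost}
n^*_\eps\le\lceil CkVd\log(3/\eta)\rceil .
\end{equation}

\subsection{Step II: Constructing the Tests}

We use two kinds of tests. A \emph{threshold test} counts the samples that are so well aligned with $x$ that a single center at $x$ would produce more of them than all the other centers together. A \emph{polynomial test} evaluates an orthogonal polynomial whose degree is high enough for the total contribution of the other centers to be negligible. The polynomial is set to zero where it is very large, which controls the variance. The following lemmas are proved in Appendix~\ref{app:ub}.

\begin{lemma}[Threshold test]\label{lem:cap}
Let $\Rt>0$ and $\kappa>0$, and suppose that $A_\infty:=\sup_{s\ge0}\varphi_\kappa(s)$ is finite. For every $\delta>0$ there is a test family of cost $e^{d(J(\kappa)+A_\infty+\delta)+o(d)}$.
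\end{lemma}

\begin{lemma}[Polynomial test]\label{lem:poly}
Let $\Rt>0$ and $\kappa>0$, and suppose that $\varphi_\kappa(s)>B(\kappa)$ for some $s\ge1$. For every small $\delta>0$ there is a test family of cost $e^{d(J(\kappa)+B(\kappa)+2\delta)+o(d)}$.
\end{lemma}

\begin{lemma}[Zero rate]\label{lem:zerotest}
Let $\Rt=0$ and $0<\beta\le1$. For every small $\delta>0$ there is a test family of cost $k^{\ex(\beta)+\delta+o(1)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Fix $\kappa>0$. If the hypothesis of Lemma~\ref{lem:poly} holds, use that lemma. Otherwise $\varphi_\kappa\le B(\kappa)$ on $[1,\infty)$, so $A_\infty\le\max\{A(\kappa),B(\kappa)\}$, and we use Lemma~\ref{lem:cap}. In both cases \eqref{eq:cost} gives
\[
\limsup_{d\to\infty}\frac1d\log\frac{n^*_\eps}k\le J(\kappa)+\max\{A(\kappa),B(\kappa)\}.
\]
The right side is continuous in $\kappa$ and at least $J(\kappa)$, which tends to infinity at $0$ and at $\infty$. Its minimum $\Ex$ is therefore attained, and it matches the lower bound of Section~\ref{sec:lb}.

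It remains to decide when $\Ex>0$. Differentiating,
\[
J'(\kappa)=\kappa\Big(\sigma^2-\frac{2}{\sqrt{1+4\kappa^2}-1}\Big).
\]
So $J$ has a unique minimizer $\kappa_0=\sqrt{1+\sigma^2}/\sigma^2$, and substitution gives $J(\kappa_0)=0$. The function $\varphi_{\kappa_0}$ is concave and vanishes at $0$. Since $\psi'(\kappa_0)=(1+\sigma^2)^{-1/2}$,
\[
\varphi_{\kappa_0}'(0)=\Rt-\Lambda(\psi'(\kappa_0))=\Rt-\Cp(\sigma^2).
\]
If $\beta<1$ then $A(\kappa_0)>0$. As $A\ge0$ everywhere and $J>0$ away from $\kappa_0$, we get $\Ex>0$. If $\beta\ge1$ then $A_\infty=0$ at $\kappa_0$. Lemma~\ref{lem:cap} then gives $n^*_\eps\le ke^{o(d)}$, so $\Ex=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
The lower bound was proved in Section~\ref{sec:lb}. For the upper bound, insert Lemma~\ref{lem:zerotest} into \eqref{eq:cost}, use $d\log(3\log k)=\sigma^2k^{o(1)}$, and let $\delta\to0$.
\end{proof}

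\appendix

\section{Proof of Lemma~\ref{lem:asym}}\label{app:bg}

\paragraph{Part (a).}
Under $\omega$, the variable $\rho=\ip xu$ has density $\Theta(\sqrt d)\,(1-\rho^2)^{(d-3)/2}$. Both statements follow from Laplace's method. The convergence of $d^{-1}\log M_d$ is locally uniform because these functions are $1$-Lipschitz.

\paragraph{Part (b).}
The density of $\|Y\|$ at $y=\kappa\sigma^2\sqrt d$ is
\[
|\Sph|\,y^{d-1}(2\pi\sigma^2)^{-d/2}e^{-(y^2+d)/(2\sigma^2)}M_d(\kappa),
\qquad |\Sph|=(2\pi e/d)^{d/2}e^{o(d)} .
\]
With part (a), this gives the exponent $J$. Bounding the density of $Y$ by $(2\pi\sigma^2)^{-d/2}$ gives $\Pr(\kappa(Y)\le\kappa)\le(e\sigma^2\kappa^2)^{d/2}e^{o(d)}$. The upper tail follows from $\|Y\|\le\sqrt d+\sigma\|Z\|$ and $\Pr(\|Z\|\ge(1+y)\sqrt d)\le e^{-dy^2/2}$.

\paragraph{Part (c).}
The estimate for $N_\ell$ is Stirling's formula. Let $\nu=d/2-1$ and let $\mathcal I_\nu$ be the modified Bessel function. Gegenbauer's expansion of the exponential \cite[Chapter 10]{NIST} gives $\lambda_\ell(\kappa)=\mathcal I_{\nu+\ell}(d\kappa)/\mathcal I_\nu(d\kappa)>0$. Amos \cite{Amos} proved that for $a\ge0$ and $y>0$,
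\[
\frac{y}{a+1+\sqrt{y^2+(a+1)^2}}\le\frac{\mathcal I_{a+1}(y)}{\mathcal I_a(y)}\le\frac{y}{a+\sqrt{y^2+a^2}} .
\]
Multiplying these inequalities, we find $\theta_j\in[0,1]$ such that
\[
-\log\lambda_\ell(\kappa)=\sum_{j=0}^{\ell-1}\arsinh\frac{\nu+j+\theta_j}{d\kappa}
=d\int_0^{\ell/d}\arsinh\frac{1+2y}{2\kappa}\,dy+o(d).
\]
This proves the estimate for $N_\ell\lambda_\ell^2$. For $\ell\ge d\max\{1,2\kappa\}$ we have $N_{\ell+1}/N_\ell\le4$ and $\lambda_{\ell+1}/\lambda_\ell\le d\kappa/(2\ell)\le1/4$. The terms $N_\ell\lambda_\ell^2$ decay geometrically from there on. The tail sum is therefore at most $O(d)$ times its largest term, which has $\ell=O(d)$.

\paragraph{Part (d).}
The zeros of $P_\ell$ are the eigenvalues of its Jacobi matrix \cite[Chapter 18]{NIST}. This matrix is symmetric and tridiagonal, with zero diagonal and off-diagonal entries $a_1,\dots,a_{\ell-1}$ satisfying
\[
4a_j^2=\frac{4j(j+d-3)}{(2j+d-2)(2j+d-4)}=1-\frac{(d-3)^2-1}{(2j+d-3)^2-1}.
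\]
All the zeros are at most $2\max_ja_j$, which is bounded away from $1$ when $\ell=O(d)$. This gives positivity on $[z,1]$.

Laplace's formula \cite{AH} states that $P_\ell(q)=\EE(q+\mathrm i\sqrt{1-q^2}\,w)^\ell$, where $w$ is a coordinate of a uniform point of $\mathcal S^{d-2}$. For $|q|\le z$ it gives
\[
|P_\ell(q)|\le\Pr(w^2>1/2)+\Big(\frac{1+z^2}2\Big)^{\ell/2}\le e^{-cd}.
\]
This completes the proof. \qed

\section{Proofs from Section~\ref{sec:lb}}\label{app:lb}

\subsection{Proof of Lemma~\ref{lem:soft}}

This is Hayashi's argument \cite{Hayashi}. The marginal law of $U$ is $\omega$. By symmetry,
\[
I(X;U\mid\kappa(Y)=\kappa)=\EE\int p_X\log p_X\,d\omega
=\int\EE\big[L_\kappa(\ip{x_1}u)\log p_X(u)\big]\,d\omega(u).
\]
Since $\EE[p_X(u)\mid x_1]\le1+L_\kappa(\ip{x_1}u)/k$, Jensen's inequality proves the first claim. Conditioning on $\Theta$, a function of $X$, cannot increase this mutual information. Finally, $L_\kappa\le e^{d\kappa}$ implies
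\[
\log(1+L_\kappa/k)\le(1+d\kappa)\min\{1,L_\kappa/k\}\le(1+d\kappa)(L_\kappa/k)^s ,
\]
which proves the second claim. \qed

\subsection{Proof of Lemma~\ref{lem:mom}}

If $t_m(\kappa)\ge d^{-4}$, the claim follows from $I_\kappa\le1+d\kappa$. Assume that $t_m(\kappa)<d^{-4}$.

\paragraph{The density is rarely small.}
By Parseval's identity, $|\lambda_\ell|\le1$ and \eqref{eq:few}, we have $\int L_\kappa^2\,d\omega\le2k/d^4$. Hence
\[
\int L_\kappa\Ind\{L_\kappa>k/d^3\}\,d\omega\le2/d\le1/2 .
\]
Fix $u$, and let $\xi_i=\frac{d^3}kL_\kappa(\ip{x_i}u)\Ind\{L_\kappa(\ip{x_i}u)\le k/d^3\}$. These variables are independent and lie in $[0,1]$. Their sum has mean at least $d^3/2$, and $p_X(u)\ge d^{-3}\sum_i\xi_i$. The multiplicative Chernoff bound gives
\begin{equation}\label{eq:low}
\Pr(p_X(u)<1/4)\le e^{-d^3/16}.
\end{equation}

\paragraph{The density is nearly determined by $\Theta$.}
We have $p_X=\sum_{\ell,j}\lambda_\ell(\kappa)c_{\ell j}\phi_{\ell j}$. Let $\tilde p$ be the part of this sum with $\ell\le m$, with each $c_{\ell j}$ replaced by its rounded value. For $\ell\ge1$ we have $\EE c_{\ell j}^2=1/k$. Therefore
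\begin{equation}\label{eq:L2}
\EE\int(p_X-\tilde p)^2\,d\omega\le t_m(\kappa)+ke^{-2d^2}.
\end{equation}

\paragraph{Conclusion.}
Let $q=\max\{\tilde p,1/4\}$ and $\bar p=\EE[p_X\mid\Theta]$. Both are functions of $\Theta$, and $I_\kappa=\EE\int p_X\log(p_X/\bar p)\,d\omega$. Adding the nonnegative quantity $\EE\int(\bar p\log(\bar p/q)-\bar p+q)\,d\omega$ and using $\log y\le y-1$, we get
\[
I_\kappa\le\EE\int\Big(p_X\log\frac{p_X}q-p_X+q\Big)d\omega\le\EE\int\frac{(p_X-q)^2}{q}\,d\omega .
\]
Now $q\ge1/4$ and $|p_X-q|\le|p_X-\tilde p|+(1/4-p_X)_+$. By \eqref{eq:low} and \eqref{eq:L2},
\[
I_\kappa\le8t_m(\kappa)+8ke^{-2d^2}+e^{-d^3/16}\le8t_m(\kappa)+e^{-d^2}
\]
for large $d$. \qed

\subsection{Proof of Lemma~\ref{lem:zeroMI}}

Let $j_{\nu,1},j_{\nu,2},\dots$ be the positive zeros of the Bessel function of order $\nu=d/2-1$. The product formula \cite[Chapter 10]{NIST} gives
\[
M_d(\kappa)=\Gamma(\nu+1)\Big(\frac2{d\kappa}\Big)^{\nu}\mathcal I_\nu(d\kappa)=\prod_{a\ge1}\Big(1+\frac{d^2\kappa^2}{j_{\nu,a}^2}\Big).
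\]
Thus $\log M_d$ is a concave function of $\kappa^2$ that vanishes at $0$. Its slope there is $d/2$, because $\int\rho^2d\omega=1/d$. It follows that $\log M_d((1+s)\kappa)\le(1+s)^2\log M_d(\kappa)$ and $\log M_d(\kappa)\le d\kappa^2/2$. By \eqref{eq:renyi},
\[
\int L_\kappa^{1+s}\,d\omega\le e^{s(1+s)d\kappa^2/2}.
\]
Put $\mu=\sqrt d/\sigma$ and $w=s(1+s)/\sigma^2\to0$. Note that $d\kappa(Y)^2=\|\mu x_\iota+Z\|^2/\sigma^2$. The first part of Lemma~\ref{lem:soft} and the inequality $\log(1+y)\le y^s/s$ give
\[
I(X;Y)\le\frac{k^{-s}}s\,\EE e^{w\|\mu x_\iota+Z\|^2/2}
=\frac{k^{-s}}s\,(1-w)^{-d/2}\exp\Big(\frac{w\mu^2}{2(1-w)}\Big).
\]
Since $\mu^2=(2\beta+o(1))\log k$, the last two factors are $k^{\beta s(1+s)+o(1)}$ and $k^{o(1)}$. \qed

\section{Proofs from Section~\ref{sec:ub}}\label{app:ub}

\subsection{Positive Rate ($\Rt>0$)}

Both tests use only the samples in one shell. Fix $\kappa$ and let $\pi=\Pr(\kappa(Y)\in[\kappa,\kappa+1/d])$. By Lemma~\ref{lem:asym}(b), $\pi=e^{-dJ(\kappa)+o(d)}$. Let $\bar L$ be the conditional mean of $L_{\kappa(Y)}$ on this event. Then $\int\bar L\,d\omega=1$ and $e^{-2}L_\kappa\le\bar L\le e^2L_\kappa$. For a function $f$ on $[-1,1]$ we take
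\[
T_x(Y)=\pi^{-1}\,\Ind\{\kappa(Y)\in[\kappa,\kappa+1/d]\}\,f(\ip xU).
\]
Write
\[
K_f(x,x')=\int f(\ip xu)\bar L(\ip{x'}u)\,d\omega(u).
\]
Then $\EE_{x'}T_x=K_f(x,x')$ and $\EE_{x'}T_x^2=\pi^{-1}K_{f^2}(x,x')$. The mean of $K_f(x,x')$ over $x'\sim\omega$ is $\int f\,d\omega$. Below, $c$ denotes positive constants that do not depend on $d$, and $d$ is large.

\subsubsection{Proof of Lemma~\ref{lem:cap}}

\paragraph{The test.}
Let $D(b)=\Lambda(b)-\kappa b+\psi(\kappa)$ and $b_0=(\Rt+\psi(\kappa))/\kappa$, so that
\[
\varphi_\kappa(s)=s\kappa b_0-\psi((1+s)\kappa)+\psi(\kappa).
\]
Since $y-\psi(y)\to\infty$ as $y\to\infty$, finiteness of $A_\infty$ forces $b_0<1$. If $b_0>\psi'(\kappa)$, Legendre duality gives $A_\infty=D(b_0)$. In any case $D(\psi'(\kappa))=0\le A_\infty$. We can therefore choose $b$ with
\[
\max\{b_0,\psi'(\kappa)\}<b<1,\qquad D(b)\le A_\infty+\delta .
\]
Take $f(\rho)=\Ind\{\rho\ge b\}/a$, where
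\begin{equation}\label{eq:a}
a=\int\Ind\{\rho\ge b\}\bar L\,d\omega\ge e^{-2}L_\kappa(b)\,\omega(\rho\ge b)=e^{-dD(b)+o(d)} .
\end{equation}

\paragraph{Analysis.}
We have $K_f\ge0$ and $K_f(x,x)=1$. If $\|x-x'\|\le\eta$ then $\bar L(\ip{x'}u)\ge e^{-(d\kappa+1)\eta}\bar L(\ip xu)$ for all $u$, so $K_f(x,x')\ge1-o(1)$. This proves (iii).

Since $b>b_0$, \eqref{eq:a} gives
\begin{equation}\label{eq:mean}
k\int f\,d\omega\le e^2k/L_\kappa(b)\le e^{-cd}.
\end{equation}
The function $\psi'$ increases from $0$ to $1$, so there is $s>0$ with $\psi'((1+s)\kappa)=b$. For this $s$ we have $\psi((1+s)\kappa)-s\kappa b-\psi(\kappa)=-D(b)$. Using $\Ind\{\rho\ge b\}\le e^{ds\kappa(\rho-b)}$ and \eqref{eq:a},
\[
K_f(x,x')\le\frac{e^{2-ds\kappa b}\,M_d(\kappa\|x'+sx\|)}{a\,M_d(\kappa)}
\le e^{o(d)}\,\frac{M_d(\kappa\|x'+sx\|)}{M_d((1+s)\kappa)} .
\]
Here $\|x'+sx\|^2=(1+s)^2-s\|x-x'\|^2$, and $M_d$ and $\psi$ are strictly increasing. So $K_f\le e^{o(d)}$ everywhere, and $K_f(x,x')\le e^{-cd}$ when $\|x-x'\|>r$.

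Apply Lemma~\ref{lem:sum} to the variables $K_f(x,x_i)\Ind\{\|x-x_i\|>r\}$, using \eqref{eq:mean}. Their sum is at most $d^2e^{-cd}$ for every $x\in\Net$, which proves (ii). Applying the lemma to $K_f(x,x_i)$ gives $F(x)\le e^{o(d)}$ for every $x\in\Net$. Since $\sup|T_x|=1/(\pi a)$ and $W(x)=F(x)/(\pi a)$, condition (i) holds with $V=e^{d(J(\kappa)+D(b))+o(d)}$. \qed

\subsubsection{Proof of Lemma~\ref{lem:poly}}

\paragraph{The test.}
Let $\delta$ be small enough that $\varphi_\kappa(s)>B(\kappa)+4\delta$. Choose $\alpha>\alpha_\Rt$ with
\[
B':=\Rt-G(\alpha,\kappa)<B(\kappa)+\delta,
\]
and choose odd $\ell$ with $\ell/d\to\alpha$. Then $k/N_\ell\le e^{-cd}$. Put $g=P_\ell/\int P_\ell\bar L\,d\omega$ and $v=\int g^2\,d\omega$. By \eqref{eq:FH} and Lemma~\ref{lem:asym}(c),
\[
K_g(x,x')=P_\ell(\ip x{x'}),\qquad kv=e^{dB'+o(d)} .
\]
Take $f=g\Ind\{|g|\le\tau\}$ with $\tau=e^{\delta d}kv$.

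\paragraph{Effect of the truncation.}
Apply Lemma~\ref{lem:trunc} to $g(\ip x\cdot)$ and $\bar L(\ip{x'}\cdot)$, with $Q=k$. By \eqref{eq:phi}, the quantity $\zeta$ of that lemma satisfies
\[
v\zeta\le kv\cdot k^{-s}\int\bar L^{1+s}\,d\omega=e^{d(B'-\varphi_\kappa(s))+o(d)}\le e^{-2\delta d}.
\]
The lemma therefore gives, for all $x,x'$,
\[
K_{|g-f|}(x,x')\le2e^{-\delta d},\qquad k\int|g-f|\,d\omega\le e^{-\delta d},\qquad K_{f^2}(x,x')\le2kv .
\]
Also $k\int f^2d\omega\le kv$. Two applications of Lemma~\ref{lem:sum} show that, with probability $1-o(1)$, every $x\in\Net$ satisfies
\[
\Big|F(x)-\sum_iP_\ell(\ip x{x_i})\Big|\le2d^2e^{-\delta d},\qquad W(x)\le\frac{2d^2kv}\pi\le\frac\tau\pi .
\]
So (i) holds with $V=\tau/\pi=e^{d(J(\kappa)+B'+\delta)+o(d)}$.

\paragraph{Contribution of the other centers.}
Choose $z>\max\{z_0,1-r^2/2\}$ as in Lemma~\ref{lem:asym}(d). Write $q_i=\ip x{x_i}$ and $\xi_i=P_\ell(q_i)\Ind\{|q_i|\le z\}$. These variables are independent, and they are centered because $\ell$ is odd. They satisfy $|\xi_i|\le e^{-cd}$ and $\EE\xi_i^2\le1/N_\ell$. Since $e^y\le1+y+y^2$ for $|y|\le1$, we have $\EE e^{\pm d^3\xi_i}\le1+d^6/N_\ell$. Hence
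\[
\Pr\Big(\Big|\sum_i\xi_i\Big|>\frac1d\Big)\le2\exp\big(-d^2+d^6k/N_\ell\big).
\]
As $\log|\Net|=O(d\log d)$, with probability $1-o(1)$ we have, uniformly over $x\in\Net$,
\[
F(x)=\sum_{i:\,|q_i|>z}P_\ell(q_i)+o(1).
\]
If $x$ is at distance more than $r$ from every center, each term in this sum has $q_i<-z$ and is negative. This proves (ii). If $\|x-x_i\|\le\eta$ then, on the event \eqref{eq:sep}, only the $i$th term is present. Markov's inequality for polynomials gives $|P_\ell'|\le\ell^2$ on $[-1,1]$, so this term is at least $1-\ell^2\eta^2/2=1-o(1)$. This proves (iii). \qed

\subsection{Zero Rate ($\Rt=0$): Proof of Lemma~\ref{lem:zerotest}}

Recall that $\mu=\sqrt d/\sigma$ satisfies $\mu^2=(2\beta+o(1))\log k$, and that $\eta=1/\log k$. We take $T_x(Y)=f(\ip xY/\sigma)$. Under $\EE_{x_i}$ the argument of $f$ has law $\mathcal N(\mu q_i,1)$, where $q_i=\ip x{x_i}$.

The standard bound $\omega(\rho\ge b)\le e^{-db^2/2}$ shows that, with probability at least $1-1/k$,
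\begin{equation}\label{eq:inc}
\max_{i\ne j}|\ip{x_i}{x_j}|\le\sqrt{6\log k/d}=o(1).
\end{equation}
We work on this event. Fix a small constant $q_0>0$, and call $i$ \emph{heavy} for $x$ if $|q_i|>q_0$ and \emph{light} otherwise. For large $d$, every $x\in\Sph$ has at most $2/q_0^2$ heavy indices. Indeed, any $\lfloor2/q_0^2\rfloor+1$ centers have a Gram matrix of norm at most $2$, so their values $q_i^2$ sum to at most $2$. Moreover, if $\|x-x_i\|\le\eta$ then $i$ is the only heavy index.

Put $s_0=(1-\beta)/(2\beta)$.

\subsubsection{The Case $1/3\le\beta\le1$}

Let $\bar\Phi$ be the standard Gaussian tail function. Since $\beta s_0^2=\ex(\beta)$, we can choose $s>s_0$ with $\beta s^2\le\ex(\beta)+\delta$. Take
\[
f(w)=\Ind\{w\ge(1+s)\mu\}/a,\qquad a=\bar\Phi(s\mu)=k^{-\beta s^2+o(1)} .
\]
Then $F(x)=\sum_iK(q_i)$, where $K(q)=\bar\Phi((1+s-q)\mu)/a$ is increasing and $K(1)=1$. For fixed $q<1$,
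\[
K(q)=k^{-\beta(1-q)(1-q+2s)+o(1)} .
\]
As $\beta(1+2s)>1$, we may choose $q_0$ so that $kK(q_0)\to0$. The light indices then contribute $o(1)$ to $F$.

It follows that $F=O(1)$ and $W=F/a=O(1/a)$, which is (i). If $x$ is at distance more than $r$ from every center, each heavy index contributes at most $K(1-r^2/2)\to0$, which gives (ii). Finally, $-(\log\bar\Phi)'(y)\le y+1$ for $y\ge0$. Hence $-\log K(1-\eta^2/2)=O(\mu^2\eta^2)\to0$, which gives (iii).

\subsubsection{The Case $\beta<1/3$}

Assume that $\delta<\min\{1,(1-3\beta)^2/(8\beta)\}$. Let $\ell$ be an odd integer with $|\ell-\mu^2|\le1$, let $\mathrm{He}_\ell$ be the monic Hermite polynomial for $\gamma=\mathcal N(0,1)$, and put $g=\mathrm{He}_\ell/\mu^\ell$. The mean of $g$ under $\mathcal N(\mu q,1)$ is $q^\ell$. By Stirling's formula,
\[
v:=\int g^2\,d\gamma=\ell!/\mu^{2\ell}=k^{-2\beta+o(1)} .
\]
Take $f=g\Ind\{|g|\le\tau\}$ with $\tau=k^{1+\delta}v$. We apply Lemma~\ref{lem:trunc} with the measure $\gamma$ and the density $L(w)=e^{\mu qw-\mu^2q^2/2}$, for which $\int L^{1+s}d\gamma=e^{s(1+s)\mu^2q^2/2}$.

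\paragraph{Heavy indices.}
Use $Q=k$ and $s=s_0>1$. For all $|q|\le1$,
\[
v\zeta\le k^{1-2\beta-s_0+\beta s_0(1+s_0)+o(1)}=k^{-(1-3\beta)^2/(4\beta)+o(1)}\le k^{-2\delta}.
\]
Hence $\int|g-f|L\,d\gamma\le2k^{-\delta}$ and $\int f^2L\,d\gamma\le2kv$.

\paragraph{Light indices.}
Use $Q=k^{\delta/2}$ and $s=1+14/\delta$. Choose $q_0$ so small that $\beta s(1+s)q_0^2\le1$ and $2\beta\log(1/q_0)>1$. For $|q|\le q_0$ we get $\zeta\le k^{-6+o(1)}\le k^{-5}$. Since $v\le1$,
\[
\int|g-f|L\,d\gamma\le k^{-1-\delta/2}+k^{-5/2},\qquad \int f^2L\,d\gamma\le2k^{\delta/2}v .
\]

\paragraph{Conclusion.}
Summing over $i$ gives $W(x)\le4kv/q_0^2+2k^{1+\delta/2}v\le\tau$. So (i) holds with $V=\tau=k^{1-2\beta+\delta+o(1)}$. The truncation errors sum to $o(1)$, and $kq_0^\ell\to0$ by the choice of $q_0$. Thus, uniformly in $x$,
\[
F(x)=\sum_{i\text{ heavy}}q_i^\ell+o(1).
\]
If $x$ is at distance more than $r$ from every center, then each of these $O(1)$ terms is at most $(1-r^2/2)^\ell\to0$, since $\ell$ is odd. This gives (ii). If $\|x-x_i\|\le\eta$, the only term is $q_i^\ell\ge1-\ell\eta^2/2\to1$. This gives (iii). \qed

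\section{Auxiliary Technical Results}

\begin{lemma}[Uniform sums]\label{lem:sum}
Suppose that $\log|\Net|=O(d\log d)$. For each $x\in\Net$, let $\xi_1(x),\dots,\xi_k(x)$ be independent variables in $[0,w]$ with $\sum_i\EE\xi_i(x)\le w$. Then with probability $1-o(1)$ we have $\sum_i\xi_i(x)\le d^2w$ for all $x\in\Net$.
\end{lemma}

\begin{proof}
Since $e^y\le1+2y$ on $[0,1]$, we have $\EE\exp(\sum_i\xi_i(x)/w)\le e^2$. By Markov's inequality and a union bound, the failure probability is at most $|\Net|e^{2-d^2}$.
\end{proof}

\begin{lemma}[Truncation]\label{lem:trunc}
On a probability space, let $g$ satisfy $\int g^2=v$ and let $L\ge0$. For $\tau,Q>0$ put $f=g\Ind\{|g|\le\tau\}$ and $\zeta=\int L^2\Ind\{L>Q\}$. Then
\[
\int|g-f|\le\frac v\tau,\qquad
\int|g-f|L\le\frac{Qv}\tau+\sqrt{v\zeta},\qquad
\int f^2L\le Qv+\frac{\tau^2\zeta}Q .
\]
Moreover, $\zeta\le Q^{1-s}\int L^{1+s}$ for every $s\ge1$.
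\end{lemma}

\begin{proof}
The first bound follows from $|g-f|\le g^2/\tau$. For the next two, split the integral according to whether $L\le Q$. The part where $L\le Q$ gives the first term of each bound. Where $L>Q$, use $|g-f|\le|g|$ and Cauchy--Schwarz for the second bound, and $f^2L\le\tau^2L^2/Q$ for the third. The last claim holds because $L^2\le Q^{1-s}L^{1+s}$ where $L>Q$.
\end{proof}

\end{document}
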